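# Knot invariants of complex quantum groups: all principal series, and factorial divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faria Martins proved that the R-matrix state sum of a knot in a balanced representation of the quantum Lorentz group converges $h$-adically, and computed its value. We extend this to every principal series of every complex simple group. We then prove that the resulting power series diverges for every knot with nontrivial Alexander polynomial and almost every parameter. Outside type $G_2$ its coefficients grow exactly factorially. For a nontrivial two-bridge knot, this holds for all but finitely many irreducible unitary representations of the Lorentz group of each minimal spin.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra, with weight lattice $\mathbf P$, fundamental weights $\omega_i$ and $\rho=\sum\omega_i$. Short roots have square length 2, and $q=e^{h/2}$. Let $V_a$ be the $U_h(\mathfrak g)$-module of dominant highest weight $a$.

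For a zero-framed knot $K$ there is a series $J_K(\lambda;h)\in\mathbb C[\mathfrak h^*][[h]]$ whose value at $\lambda=a+\rho$ is the Reshetikhin–Turaev invariant of $K$ coloured by $V_a$, normalised to be 1 on the unknot. It is the Kontsevich integral evaluated with the weight system of $\mathfrak g$ and a central character [Ka, LM]. For $\mathfrak{sl}_2$ it is the Melvin–Morton expansion of the coloured Jones polynomial. For $\mu\in\mathbf P$ and $\lambda\in\mathfrak h^*$ put
$$Z_K(\mu,\lambda;h)=J_K(\lambda+\tfrac\mu2;h)\,J_K(\lambda-\tfrac\mu2;-h).$$

For $\mathfrak{sl}_2$ write $\mu=2m\omega_1$ and $\lambda=p\omega_1$. By [FM1, Theorem 12], $Z_K$ is then the Lorentz invariant $X(m,p,K)$ divided by its value on the unknot, up to the sign convention for the minimal spin $m$.

The *Borel radius* $r_B(F)$ of $F=\sum c_kh^k$ is the radius of convergence of $\sum c_k\xi^k/k!$. Thus $r_B>0$ means that $F$ is Gevrey-1, and $r_B<\infty$ means that $F$ diverges factorially.

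### Previous results

The main theorem of [FM1] (Theorem 25) treats $\mathfrak g=\mathfrak{sl}_2$ and $m=0$. It says that the spherical matrix element of the state sum of a braid, formed with the R-matrix of Buffenoir and Roche [BR], converges $h$-adically to $Z_K$. Related interpolations of the coloured Jones polynomials use highest weight modules [H, W]. I know of no extension of [FM1] to $m\ne0$ or to higher rank.

Faria Martins [FM2] showed that the $\mathfrak{sl}_2$ series are Gevrey-1 for every knot, and proved divergence for torus knots. Further upper bounds are in [GL2]. Divergence is expected in general [CG]. To my knowledge it has been proved or studied only for torus knots and a few individual knots such as $4_1$ and $5_2$ [CG, ES, GGMW]. The recent papers [KMM, F] resum the cyclotomic expansion at fixed $q$, which is a different problem.

### New results

The principal series $I(\mu,\lambda)$ and the state sum are defined in §2.

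**Theorem A.** Let $\mathfrak g$, $\mu$ and $\lambda$ be arbitrary, and let $T$ be a long-knot diagram of $K$ with writhe $w$. The state sum of $T$ converges $h$-adically on every vector of $I(\mu,\lambda)$, and it equals
$$e^{wh(\mu,\lambda)}\,Z_K(\mu,\lambda;h)\cdot\mathrm{id}.$$

**Theorem B.** Fix $\mu$, and let $K$ have Alexander polynomial $\Delta_K\neq1$.

1. If $\mathfrak g\ne G_2$, there is $R\in(0,\infty)$ such that $r_B(Z_K(\mu,\lambda;\cdot))\ge R$ for all $\lambda$, with equality outside a pluripolar set.
2. For every $\mathfrak g$, the series $Z_K(\mu,\lambda;\cdot)$ has radius of convergence zero for $\lambda$ outside a pluripolar set.
3. For $\mathfrak{sl}_2$, statement 1 also holds when $\Delta_K=1$, unless the Kashaev invariants satisfy $|\langle K\rangle_n|\to1$.

A pluripolar set meets the unitary parameters $i\mathfrak h^*_{\mathbb R}$ in a set of measure zero. In rank one it has Hausdorff dimension zero. Some exceptions must occur, because the parameters of finite-dimensional representations give entire functions of $h$.

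**Theorem C.** Let $\mathfrak g=\mathfrak{sl}_2$, let $K$ be a nontrivial two-bridge knot, and fix $m\in\frac12\mathbb Z$. There is a nonzero $\phi\in\mathbb C[p,e^{\pm\pi ip}]$ such that $r_B(Z_K)=R<\infty$ whenever $\phi(p)\ne0$. In particular, only finitely many irreducible unitary representations of minimal spin $m$ are exceptional.

Theorems B and C also hold for $J_K$ in place of $Z_K$. The proofs are the same, with one factor omitted.

Theorem A is proved by the interpolation strategy of [FM1], with induction replacing Clebsch–Gordan calculations. The main new argument is in §4. It shows that sub-factorial growth would force $1/\Delta_K(e^u)$ to be an entire function.

## 2. The state sum

### Principal series

Let $U=U_h(\mathfrak g)$. Its R-matrix $\mathsf R$ satisfies $\mathsf R\Delta=\Delta^{\rm op}\mathsf R$. On vectors of weights $\beta,\beta'$ it acts as $q^{(\beta,\beta')}$, plus terms that raise the first weight and lower the second. Write $q^\nu\in U$ for the group-like element acting on weight $\beta$ by $q^{(\nu,\beta)}$.

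Let $\mathcal O=\bigoplus_\gamma V_\gamma^*\otimes V_\gamma$ be the Hopf algebra over $\mathbb C[[h]]$ spanned by the matrix coefficients $g^\gamma_{ij}$. The complex quantum group is the double $D$ of $U$ and $\mathcal O$. For us, a *$D$-module* is a direct sum $M$ of modules $V_\gamma$ with an action of the algebra $\mathcal O$ such that
$$xf=f_{(1)}(S^{-1}x_{(3)})\,f_{(3)}(x_{(1)})\;f_{(2)}x_{(2)}\qquad(x\in U,\ f\in\mathcal O).\tag{1}$$

Let $e^\gamma_{ij}$ act as a matrix unit on each copy of $V_\gamma$ and as zero on the other types. Put
$$\mathcal R_\gamma=\sum_{i,j}e^\gamma_{ij}\otimes g^\gamma_{ij},\qquad \bar{\mathcal R}_\gamma=\sum_{i,j}e^\gamma_{ij}\otimes S(g^\gamma_{ij}).$$
The R-matrix of $D$ is $\mathcal R=\sum\mathcal R_\gamma$, with inverse $\sum\bar{\mathcal R}_\gamma$. Relation (1) is equivalent to $\mathcal R\Delta(x)=\Delta^{\rm op}(x)\mathcal R$ on every $V_\gamma\otimes M$.

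Put $t_\lambda=q^{2\lambda-2\rho}$. The principal series (compare [BR, VY]) is
$$I(\mu,\lambda)=\{\xi\in\mathcal O:\ \xi(Hx)=\mu(H)\xi(x)\text{ for all }H\in\mathfrak h,\ x\in U\},$$
with actions
$$(x\xi)(x')=\xi(x'x),\qquad (f\cdot\xi)(x)=f\big(S^{-1}(x_{(3)})\,t_\lambda\,x_{(1)}\big)\,\xi(x_{(2)}).$$
Relation (1) follows by evaluating $f\cdot\xi$ on a product $x'x$. In terms of the multiplication of $\mathcal O$,
$$f\cdot\xi=f_{(2)}(t_\lambda)\;f_{(3)}\,\xi\,S^{-1}(f_{(1)}).\tag{2}$$
This is an action because $t_\lambda$ is group-like. It preserves the defining condition because $t_\lambda$ commutes with $\mathfrak h$.

As a $U$-module, $I(\mu,\lambda)$ is independent of $\lambda$ and contains $V_\gamma$ with multiplicity $\dim V_\gamma[\mu]$. For $\mathfrak{sl}_2$ and $\mu=0$ it is the balanced representation of [FM1], up to sign conventions that do not affect state sums.

### Definition and convergence

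Draw $T$ in Morse position, with both strands pointing upwards at each crossing. Number the crossings $1,\dots,c$ in the order in which they are met as overcrossings. A *state* is a tuple $\boldsymbol\gamma=(\gamma_1,\dots,\gamma_c)$ of dominant weights.

At crossing $i$ place $\mathcal R_{\gamma_i}$ or $\bar{\mathcal R}_{\gamma_i}$ according to its sign, with the first leg on the overstrand. Place the pivotal elements $q^{\pm2\rho}$ at cups and caps by the usual Reshetikhin–Turaev rule. Composing along the knot gives an operator $S_{\boldsymbol\gamma}$ on every $D$-module. It is a finite sum of words and commutes with $D$-module maps. The *state sum* is $\sum_{\boldsymbol\gamma}S_{\boldsymbol\gamma}$. For a braid closure, its spherical matrix element is the sum $S_b$ of [FM1].

**Lemma 1.** Let $\kappa=2\max|\omega_i|$. On $I(\mu,\lambda)$, the block of $S_{\boldsymbol\gamma}$ from type $\gamma_0$ to type $\gamma_{c+1}$ has $h$-adic order at least
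$$\kappa^{-1}\sum_{i=0}^{c}|\gamma_{i+1}-\gamma_i|.$$

*Proof.* Consider the operators whose block from type $\gamma$ to type $\gamma'$ has order at least $|\gamma-\gamma'|/\kappa$, for all $\gamma,\gamma'$. By the triangle inequality they form an algebra, and it contains $q^{\pm2\rho}$.

Let $f$ be a matrix coefficient of $V_{\omega_i}$. By (2), $f$ sends type $\gamma$ into the constituents of $V_{\omega_i}\otimes V_\gamma\otimes V_{\omega_i}^*$. Their highest weights lie within $\kappa$ of $\gamma$. Modulo $h$ the algebra $\mathcal O$ is commutative and $t_\lambda=1$, so $f$ acts modulo $h$ as the scalar $f(1)$. Hence $f$ lies in our algebra.

These elements generate $\mathcal O$, so our algebra contains $\mathcal O$. Between consecutive matrix units, the words of $S_{\boldsymbol\gamma}$ contain only elements of $\mathcal O$ and $q^{\pm2\rho}$. ∎

### Proof of Theorem A

By Lemma 1, only finitely many states act nontrivially on a given vector modulo a given power of $h$, uniformly in $\lambda$. This proves convergence. By (2), each Taylor coefficient of each matrix element of the state sum is then a polynomial in $\lambda$.

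Fix a type $\gamma$. It suffices to prove the formula on the $\gamma$-isotypic component for the Zariski dense set of parameters
$$\lambda=b+\rho+\mu/2,$$
where $b\in\mathbf P$ is sufficiently far inside the dominant chamber. Put $a=b+\mu$, so that $t_\lambda=q^{a+b}$.

Make $M=V_a\otimes V_b^*$ a $D$-module by letting $\mathcal R$ act on $V_{\gamma'}\otimes V_a\otimes V_b^*$ as $\mathsf R_{31}^{-1}\mathsf R_{12}$, for every $\gamma'$. The axioms follow from quasitriangularity; this is the standard construction used in [BR, FM1].

Let $\varphi\in M^*$ be the coordinate of (highest weight vector) $\otimes$ (lowest weight vector). It is supported in weight $\mu$. Triangularity of $\mathsf R$ gives
$$(1\otimes\varphi)\,\mathsf R_{31}^{-1}\mathsf R_{12}=q^{a+b}\otimes\varphi,$$
that is, $\varphi(fv)=f(t_\lambda)\varphi(v)$. By (1), the formula $\iota(v)(x)=\varphi(xv)$ therefore defines a $D$-module map $\iota:M\to I(\mu,\lambda)$.

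The tensor product of a lowest and a highest weight vector generates a tensor product of two finite-dimensional simple $\mathfrak g$-modules. So $\varphi$ generates $M^*$ modulo $h$, and $\iota$ is injective modulo $h$. For $b$ far from the walls, Weyl's character formula gives
$$[M:V_\gamma]=[V_\gamma\otimes V_b:V_{b+\mu}]=\dim V_\gamma[\mu].$$
Thus $\iota$ is an isomorphism on $\gamma$-isotypic components. It remains to compute the finite state sum on $M$.

On $M\otimes M$ we have $\mathcal R=\mathsf R_{41}^{-1}\mathsf R_{42}^{-1}\mathsf R_{13}\mathsf R_{23}$. Hence the state sum is the Reshetikhin–Turaev operator of a doubled diagram, coloured by $V_a$ and $V_b^*$, with these crossings:

- The self-crossings of the $V_a$ strand are those of $T$.
- The self-crossings of the $V_b^*$ strand are reversed.
- The $V_b^*$ strand always passes over the $V_a$ strand.

The two strands can therefore be separated into $T$ and its mirror image. Taking the mirror image replaces $h$ by $-h$. The colours $V_b^*$ and $V_b$ give the same knot invariant, since they differ by a Dynkin diagram automorphism. The operator is thus the scalar
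$$q^{w(|a+\rho|^2-|b+\rho|^2)}J_K(a+\rho;h)J_K(b+\rho;-h)=e^{wh(\mu,\lambda)}Z_K(\mu,\lambda;h).\qquad∎$$

## 3. Three properties of the series

We use two published theorems.

**Melvin–Morton–Rozansky theorem** [BG]. The coefficient of $h^k$ in $J_K(\lambda;h)$ has degree at most $k$ in $\lambda$. Keeping only its part of degree $k$, for each $k$, gives $\prod_{\alpha>0}\Delta_K(e^{h(\lambda,\alpha)})^{-1}$.

**Holonomicity** [GL1, Theorem 6 and §2.2]. For $\mathfrak g\neq G_2$, the unnormalised invariant of $K$ is a $q$-holonomic function of the colour. Products and affine substitutions preserve this property. In one variable $n$, it gives a nonzero linear recurrence whose coefficients are polynomials in fixed roots of $e^{nh}$ and $e^h$.

We also need a growth bound, similar to those of [GL3].

**Lemma 2.** There is $C=C(K,\mathfrak g)$ with the following property. If $a$ is dominant and the coordinates of $a+\rho$ in the basis $\omega_i$ are at most $n$, then $|J_K(a+\rho;h)|\le e^{Cn+Cn^2|h|}$ for all $h\in\mathbb C$.

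*Proof.* The function is a Laurent polynomial in a root of $e^h$ [L1], so it is entire. Present $K$ by an $s$-strand braid $\sigma$ of writhe zero. Then
$$\operatorname{tr}\big(q^{2\rho}\sigma\mid V_a^{\otimes s}\big)=J_K(a+\rho;h)\prod_{\alpha>0}\frac{\sinh((a+\rho,\alpha)h/2)}{\sinh((\rho,\alpha)h/2)}.$$

For $h\notin i\mathbb R$, embed $V_a$ in a tensor product $Y$ of $O(n)$ fundamental modules. In canonical bases of the fundamental modules, the matrices of $\mathsf R^{\pm1}$ and $q^{2\rho}$ are Laurent polynomials in a root of $e^h$ and equal the identity at $h=0$. So their norms are at most $e^{C|h|}$.

On $Y^{\otimes s}$, the operator $q^{2\rho}\sigma$ is a product of permutations and $O(n^2)$ such matrices. Its eigenvalues on the invariant subspace $V_a^{\otimes s}$ therefore have modulus at most $e^{Cn^2|h|}$. Since $\dim V_a$ is polynomially bounded in $n$, the trace is at most $e^{Cn+Cn^2|h|}$. By continuity this holds for all $h$.

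The product $\prod_{\alpha>0}\sinh((a+\rho,\alpha)h/2)$ has a bounded number of zeros in any disc of radius $2/n$. So around any point there is a circle of radius at most $1/n$ that stays at distance $\ge c/n$ from all these zeros. On that circle each factor has modulus at least $c'/n$. Divide, and apply the maximum principle. ∎

Choose a dominant $b_0$ with $b_0+\mu$ dominant, and use the coordinates $\lambda=b_0+\mu/2+\sum N_i\omega_i$. Write $Z_K=\sum_kP_k(N_1,\dots,N_\ell)h^k$. Then $P_0=1$ and $\deg P_k\le k$. Lemma 2 and Cauchy's estimate on $|h|=k/(Cn^2)$ give a constant $B\ge1$ such that
$$|P_k|\le B^n(Bn^2/k)^k\quad\text{on }\{1,\dots,n\}^\ell,\qquad k,n\ge1.\tag{3}$$

We will use the following consequence of Lagrange's formula. If $\deg P\le s$ and $N$ lies within distance $L$ of each of $s+1$ consecutive integers $n$, then
$$|P(N)|\le\frac{(2L)^s}{s!}\max_n|P(n)|.\tag{4}$$
Apply this in each variable, with nodes $1,\dots,k+1$ and $L=3k$. By (3) there is $C_0\ge1$ such that
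$$|P_k|\le(C_0k)^k\quad\text{whenever all }|N_i|\le k.\tag{5}$$

Now restrict to the line $N_1=\dots=N_\ell=N$, and write $Z(N,h)=\sum P_k(N)h^k$. If $\ell_k$ is the coefficient of $N^k$ in $P_k$, then
$$G(u):=\sum_k\ell_ku^k=\prod_{\alpha>0}\Delta_K(e^{u(\rho,\alpha)})^{-2}.\tag{6}$$

If $\mathfrak g\ne G_2$, there are finitely many entire functions $a_j(u,h)$, not all zero, such that
$$\sum_ja_j(Nh,h)\,Z(N+j,h)=0\quad\text{in }\mathbb C[N][[h]].\tag{7}$$
Indeed, holonomicity gives such a relation for large integers $N$, after the quantum dimensions are absorbed into the coefficients. Each Taylor coefficient of the relation is a polynomial in $N$, so it vanishes identically.

## 4. Divergence

Put $M_k(r)=\max_{|N|\le r}|P_k(N)|$. Since $\deg P_k\le k$, the ratio $M_k(r)/r^k$ is nonincreasing in $r$. Thus (5) gives
$$M_i(2k)\le(2C_0k)^i\qquad(0\le i\le2k).\tag{8}$$

Consider the following condition.

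$(\ast)$ *There is a constant $C_*$ such that, for every sufficiently small $\delta>0$, we have $M_k(\delta k)\le(C_*\delta k)^k$ for all sufficiently large $k$.*

We show first that sub-factorial growth at bounded $N$ propagates along the recurrence to give $(\ast)$. We then show that $(\ast)$ is incompatible with a pole of $G$.

**Proposition 3.** If (7) holds and $M_k(1)^{1/k}=o(k)$, then $(\ast)$ holds.

*Proof.* **Step 1: normalisation.** Divide (7) by a power of $h$ so that some $a_j(u,0)\not\equiv0$. Shift $N$ so that the largest such $j$ is $0$. Now the sum runs over $|j|\le d$ for some $d\ge1$, and $a_j(u,0)\equiv0$ for $j>0$. There are $u_0\in(0,1]$, $\nu\ge1$ and $c>0$ with
$$|a_0(u,0)|\ge c|u|^\nu\qquad(|u|\le u_0).$$

Put $\theta=1/(4\nu(d+1))$. Fix a small $\delta$, and take $k$ large depending on $\delta$. Constants are independent of $k$. Unless written $C_\delta$, they are also independent of $\delta$. Define
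$$r_0=\frac1{4C_0k},\qquad r_+=\frac{u_0}{8\delta k},\qquad r_-=\frac{r_0^2}{r_+}.$$
For small $\delta$ we have $r_-<r_0<r_+$. Also, $r_-$ is a constant multiple of $\delta/k$.

For $f=\sum_{i\in\mathbb Z}f_ih^i$ holomorphic on the annulus $\mathbb A=\{r_-/2\le|h|\le2r_+\}$, set
$$\|f\|=\sup_i|f_i|\min(r_+^{i-k},r_-^{i-k}).$$
Cauchy's estimates for the Laurent coefficients of $g$ give
$$\|gf\|\le\|f\|\sum_l|g_l|\max(r_+^l,r_-^l)\le3\sup_{\mathbb A}|g|\cdot\|f\|.\tag{9}$$

**Step 2: truncation.** Let $F(N)=\sum_{i\le2k}P_i(N)h^i$. Then $|P_k(N)|\le\|F(N)\|$. By (8), $|P_i(N)|\le(2r_0)^{-i}$ for $|N|\le2k$ and $i\le 2k$. Hence
$$\|F(N)\|\le r_0^{-k},\qquad\max_{|h|=r_0}|F(N)|\le2\qquad(|N|\le2k).\tag{10}$$

For every $\varepsilon>0$, the hypothesis gives $M_i(1)\le C(\varepsilon)(\varepsilon k)^i$ for all $i\le2k$. By the three circles theorem,
$$M_i((2k)^{1-\theta})\le M_i(1)^\theta M_i(2k)^{1-\theta}.$$
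Choose $\varepsilon$ with $\varepsilon^\theta(2C_0)^{1-\theta}\le8\delta/u_0$. By (8) the right side is then at most $C_\delta r_+^{-i}$, so
$$\|F(N)\|\le C_\delta r_+^{-k}\qquad(|N|\le(2k)^{1-\theta}).\tag{11}$$

For $0\le N\le k$ put $E(N)=\sum_ja_j(Nh,h)F(N+j)$. By (7), this entire function of $h$ vanishes to order greater than $2k$. By (10), it is bounded by a constant on $|h|=r_0$. Therefore
$$\|E(N)\|\le C\sup_{i>2k}r_0^{-i}r_-^{i-k}\le Cr_0^{-2k}r_-^k=Cr_+^{-k}.$$

Let $k^{1-\theta}\le N\le4\delta k$ and $h\in\mathbb A$. Then $c'\delta N/k\le|Nh|\le u_0$. Since $\nu\theta<1$, the term $a_0(Nh,0)$ dominates the $O(h)$ remainder, and
$$|a_0(Nh,h)|\ge c''(\delta N/k)^\nu.$$
All the $a_j(Nh,h)$ are bounded, and those with $j>0$ are $O(r_+)$. Solve for $F(N)$ and use (9). With $\beta(N)=C_1(k/(\delta N))^\nu$ for a suitable $C_1\ge1$, we obtain
$$\|F(N)\|\le\beta(N)\Big(\max_{-d\le j<0}\|F(N+j)\|+r_+\max_{0<j\le d}\|F(N+j)\|+r_+^{-k}\Big).\tag{12}$$

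**Step 3: a discrete maximum principle.** Fix a real $N_*\in[\delta k,2\delta k]$, and let
$$\Gamma=(N_*+\mathbb Z)\cap[k^{1-\theta},4\delta k].$$
For $N\in\Gamma$, put $\Lambda(N)=3\beta(N)$ if $N\le N_*$, and $\Lambda(N)=k^{2\nu\theta}$ otherwise. For large $k$ we have $3\le3\beta\le\Lambda\le k^{2\nu\theta}$ on $\Gamma$. Define
$$\Pi(N)=\prod_{N'\in\Gamma,\ N'\le N}\Lambda(N'),\qquad Y=\max_{N\in\Gamma}\frac{\|F(N)\|}{\Pi(N)}.$$

We claim that $Y\le C_\delta r_+^{-k}$. There are three cases.

- If the maximum is attained at one of the first $d$ points of $\Gamma$, the claim follows from (11).
- If it is attained at one of the last $d$ points, then $\Pi\ge k^{2\nu\theta\delta k}$ there. The claim follows from (10), because $r_+/r_0$ does not depend on $k$.
- Otherwise (12) gives $Y\le\frac13Y+r_+k^{1/2}Y+\frac13r_+^{-k}$, since $2\nu\theta(d+1)=\frac12$. The claim follows because $r_+k^{1/2}\to0$.

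The number $n$ of points of $\Gamma$ up to $N_*$ lies between $\delta k/2$ and $2\delta k$. The product of these points is at least $n!\ge(\delta k/(2e))^n$. So, once $\delta$ is small enough,
$$\Pi(N_*)\le\big(3C_1(2e/\delta^2)^\nu\big)^{2\delta k}\le2^k.$$
Thus $|P_k(N_*)|\le Y\,\Pi(N_*)\le(C_2\delta k)^k$ for large $k$, uniformly in $N_*\in[\delta k,2\delta k]$.

Finally, apply (4) to $P_k(\delta N)$, with nodes $k,\dots,2k$ and $L=3k$. This gives $M_k(\delta k)\le(6eC_2\delta k)^k$. ∎

The next proposition does not use the recurrence.

**Proposition 4.** If $(\ast)$ holds, then $G$ is entire, and $Z(n,u/n)\to G(u)$ as $n\to\infty$ for every $u\in\mathbb C$.

*Proof.* We first show that $\varepsilon_k:=M_k(k)^{1/k}/k$ tends to zero. Fix $\eta\in(0,\frac14)$ and put $s=\lceil\eta k\rceil$. Write
$$P_k=P^{\rm lo}+N^{k-s}P^{\rm hi},\qquad\deg P^{\rm lo}<k-s,\quad\deg P^{\rm hi}\le s.$$

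By $(\ast)$, the coefficient of $N^i$ in $P_k$ has modulus at most $C_*^k(\delta k)^{k-i}$. Choose $\delta\le\frac12$ with $C_*\delta^\eta\le\eta^2$. For large $k$ and $|N|\le k$,
$$|P^{\rm lo}(N)|\le(C_*k)^k\delta^s\le(\eta^2k)^k.$$

For large $k$ we have $2s\le4\eta k\le k$. At the integers $n\in[s,2s]$, (3) then gives $|P_k(n)|\le(16B^2\eta^2k)^k$. With $C_3=16B^2+1$, it follows that
$$|P^{\rm hi}(n)|\le(C_3\eta^2k)^ks^{s-k}\le(C_3\eta)^ks^s.$$
By (4) with $L=2k$, we get $|P^{\rm hi}(N)|\le(C_3\eta)^k(4ek)^s$ for $|N|\le k$. Hence
$$M_k(k)\le(\eta^2k)^k+(4eC_3\eta k)^k.$$
Since $\eta$ was arbitrary, $\varepsilon_k\to0$. As $|\ell_k|\le\varepsilon_k^k$, the function $G$ is entire.

Now let $k$ be so large that $\varepsilon_k\le1$. If $n\ge k\sqrt{\varepsilon_k}$, then
$$|P_k(n)|n^{-k}\le(\varepsilon_k\max(1,k/n))^k\le\varepsilon_k^{k/2}.$$
For smaller $n\ge1$, (3) gives $|P_k(n)|n^{-k}\le(B^2\sqrt{\varepsilon_k})^k$. Since $P_k(n)n^{-k}\to\ell_k$ for each $k$, dominated convergence applies to $Z(n,u/n)=\sum_kP_k(n)n^{-k}u^k$. ∎

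### Proof of Theorem B

The facts from pluripotential theory used here are in [Kl].

**Part 1.** The functions $v_k=\frac1k\log|P_k/k!|$ on $\mathbb C^\ell$ are plurisubharmonic or identically $-\infty$. By (5), $v_k\le\log(eC_0)$ on the polydisc of radius $k$. Their upper limit is $v=-\log r_B(Z_K)$.

The upper regularisation $v^*$ is plurisubharmonic or identically $-\infty$, and it is bounded above on $\mathbb C^\ell$. So it is a constant $-\log R$, with $R\in(0,\infty]$. We have $v\le v^*$ everywhere. By the Bedford–Taylor theorem, equality holds outside a pluripolar set.

Suppose $R=\infty$. By Hartogs' lemma, $v_k\to-\infty$ uniformly on compact sets, so $M_k(1)^{1/k}=o(k)$. By Propositions 3 and 4, $G$ is entire. By (6), $\Delta_K$ then has no zero in $\mathbb C^\times$, so $\Delta_K=1$. Hence $R<\infty$ whenever $\Delta_K\ne1$.

**Part 2.** Suppose the series converges on a non-pluripolar set. Countable unions of pluripolar sets are pluripolar. So there are a constant $C$ and a non-pluripolar set on which $|P_k|\le C^k$ for all $k$. Since $\deg P_k\le k$, the Bernstein–Walsh–Siciak inequality gives $M_k(r)\le(C'(1+r))^k$. This implies $(\ast)$, and Proposition 4 again forces $\Delta_K=1$.

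**Part 3.** Changing the sign of $h$ if necessary, assume $m\ge0$, and take $b_0=0$. Write $J_n(Q)\in\mathbb Z[Q^{\pm1}]$ for the normalised coloured Jones polynomials, with $Q=e^h$. Put $\zeta_n=e^{2\pi i/n}$, so that $\langle K\rangle_n=J_n(\zeta_n)$.

If $R=\infty$, then $G=1$ by the proof of part 1. Proposition 4 at $u=2\pi i$ gives
$$J_{n+2m}(\zeta_n)\,\overline{\langle K\rangle_n}\to1.$$
For $m=0$ this says $|\langle K\rangle_n|\to1$. For $m>0$, use Habiro's expansion [H]:
$$J_n(Q)=\sum_kH_k(Q)\prod_{j=1}^k(Q^n+Q^{-n}-Q^j-Q^{-j}),\qquad H_k\in\mathbb Z[Q^{\pm1}].$$
It gives $J_{n+2m}(\zeta_n)=J_{2m}(\zeta_n)\to1$, and the same conclusion follows. ∎

## 5. Two-bridge knots

Let $K$ be a nontrivial two-bridge knot. Then $|\Delta_K(-1)|\ge3$, so $R<\infty$. Put $N=p-m$ and
$$W(N,h)=4\sinh\tfrac{(N+2m)h}2\,\sinh\tfrac{Nh}2\cdot Z_K=\sum_kQ_k(N)h^k,\qquad\deg Q_k\le k.$$
Multiplication by a convergent series or by $h^{-1}$ does not decrease the Borel radius. So $r_B(W)\ge r_B(Z_K)$, with equality for $N\ne0,-2m$.

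Let $y$ be the shift $N\mapsto N+1$. Put
$$t=-e^{h/4},\qquad\mathcal A=\mathbb C[t^{\pm1},t^{\pm2N}],\qquad\mathfrak m=(t+1,\ t^{2N}-1),$$
where $t^{2N}$ means $e^{Nh/2}$. The ring $\mathcal A$ is Noetherian, and both $\mathcal A$ and $\mathfrak m$ are stable under $y^{\pm1}$.

**Lemma 5.** There are $d,r\ge1$, elements $a_j\in\mathcal A$ with $a_{\pm d}=1$, and finitely many $b_j\in\mathfrak m$, such that
$$\sum_{|j|\le d}y^j(a_jW)=0,\qquad(y^2-1)^rW=\sum_jb_j\,y^jW.\tag{13}$$

*Proof.* We use three facts about the Kauffman bracket skein module $\mathcal S$ of the knot complement, over $\mathbb C[t^{\pm1}]$. They are in [L2, §§1, 4, 5].

(a) Pairing $s\in\mathcal S$ with the coloured core of the solid torus gives a sequence $f_s:\mathbb Z\to\mathbb C[t^{\pm1}]$. The sequence $f_\emptyset$ is the unnormalised coloured Jones function. The meridian $x$ acts on these sequences as $-(t^{2n}+t^{-2n})$, and the longitude $l$ acts as $-(y+y^{-1})$.

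(b) For a two-bridge knot, $\mathcal S$ is finitely generated over $\mathbb C[t^{\pm1}][x]$ (Lê).

(c) The quotient $\mathcal S/(t+1)\mathcal S$ is a commutative algebra. Modulo nilpotents it is the ring of the $SL_2(\mathbb C)$ character variety, a curve corresponding to minus its trace (Bullock, Przytycki–Sikora).

If the meridian has trace 2 in a representation, then either the representation is trivial or the longitude commutes with a nontrivial unipotent matrix. In both cases the longitude has trace $\pm2$. By (c) and the Nullstellensatz, $l^2-4$ acts nilpotently on $\mathcal S/(t+1,x+2)\mathcal S$.

Call a sequence *good* if it lies in a finitely generated $\mathcal A$-module $\mathcal M$ of sequences, stable under $y^{\pm1}$, such that $y^2$ is unipotent on $\mathcal M/\mathfrak m\mathcal M$. By (a), (b) and the last paragraph, the $\mathcal A$-span of all $f_s$ and $yf_s$ is such a module. So $f_\emptyset$ is good.

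Goodness is preserved by shifts and by $t\mapsto t^{-1}$. It is also preserved by products, because $\mathcal M\mathcal M'$ is a quotient of $\mathcal M\otimes_{\mathcal A}\mathcal M'$. Hence the sequence $W(n,h)$ is good. Let $\mathcal M$ be a module for it, and let $\mathcal M_W\subset\mathcal M$ be the $\mathcal A$-span of its shifts.

By Noetherianity, $\mathcal M_W=\sum_{|j|<d}\mathcal A\,y^jW$ for some $d$. Expressing $(y^d+y^{-d})W$ in these generators gives the first relation.

The shift is unipotent on $\mathfrak m^i/\mathfrak m^{i+1}$. So $y^2$ is unipotent on every $\mathfrak m^i\mathcal M/\mathfrak m^{i+1}\mathcal M$, and hence on every $\mathcal M/\mathfrak m^i\mathcal M$. By the Artin–Rees lemma, $\mathfrak m^i\mathcal M\cap\mathcal M_W\subset\mathfrak m\mathcal M_W$ for large $i$. This gives the second relation.

Both relations hold for integer $N$, so they hold identically. ∎

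### Proof of Theorem C

We show that a subsequence of the normalised coefficients $Q_k$ has a nonzero limit.

Write $a_j=\sum_{l\ge0}a_{j,l}(N)h^l$. Then $\deg a_{j,l}\le l$, and the sum of the moduli of the coefficients of $a_{j,l}$ is bounded independently of $l$. The same is true for every element of $\mathcal A$. Put
$$\chi(y)=\sum_ja_{j,0}y^j=y^d+\dots+y^{-d}.$$

**Step 1: a Hilbert space.** The zeros of $\chi(e^\zeta)$ lie in finitely many cosets of $2\pi i\mathbb Z$. So there are arbitrarily large $\tau$ for which the circle $|\zeta|=\tau$ stays a fixed distance from them. The functions $e^{j\zeta}/\chi(e^\zeta)$, for $|j|\le d$, are periodic and bounded as $\operatorname{Re}\zeta\to\pm\infty$. On these circles they are therefore bounded by a constant $C$ independent of $\tau$.

For such a $\tau$, let $\mathcal H$ be the Hilbert space of entire functions with
$$\|g\|^2=\sum_{i\ge0}|g^{(i)}(0)|^2\tau^{-2i}<\infty.$$
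Point evaluations on $\mathcal H$ are continuous. For $\psi\in L^2(|\zeta|=\tau)$, with normalised measure, set
$$\mathcal L\psi(N)=\frac1{2\pi i}\oint e^{N\zeta}\psi(\zeta)\frac{d\zeta}\zeta .$$
The $i$-th derivative of $\mathcal L\psi$ at $0$ is the coefficient of $\zeta^{-i}$ in $\psi$. So $\mathcal L$ is a contraction onto $\mathcal H$, with isometric section $\hat g=\sum g^{(i)}(0)\zeta^{-i}$. Also $y\mathcal L\psi=\mathcal L(e^\zeta\psi)$. The operators
$$\mathsf T_jg=\mathcal L\big(e^{j\zeta}\hat g/\chi(e^\zeta)\big)$$
therefore satisfy $\|\mathsf T_j\|\le C$ and $\chi(y)\mathsf T_j=y^j$.

Let $\mathcal K$ be the kernel of $\chi(y)$ on $\mathcal H$. If $g\in\mathcal K$, then $\chi(e^\zeta)\hat g$ contains only positive powers of $\zeta$. By the residue theorem, $g=\mathcal L\hat g$ is a combination of functions $N^ie^{\zeta N}$, where $\zeta$ is a zero of $\chi(e^\zeta)$ in the disc and $i$ is less than its multiplicity. Thus $\mathcal K$ is finite-dimensional and consists of exponential polynomials.

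**Step 2: a subsequence.** Since $r_B(W(N,\cdot))=R$ for some $N$, the sequence $s^k\|Q_k\|/k!$ is unbounded for every $s>R$. So infinitely many of its terms exceed 1 and all earlier terms. Choose $s_i\downarrow R$ with $s_i\le2R$, and such an index $k_i$ for each $s_i$, with $k_i\to\infty$. Since $k!/(k-l)!\ge(k/e)^l$, we have for $k=k_i$
$$\|Q_k\|\ge k!\,s_i^{-k},\qquad\|Q_{k-l}\|\le(2eR/k)^l\|Q_k\|\quad(0\le l\le k).\tag{14}$$

**Step 3: a nonzero limit.** Put $E_{j,k}=\sum_{l=1}^ka_{j,l}Q_{k-l}$. The coefficient of $h^k$ in the first relation of (13) is $\chi(y)Q_k+\sum_jy^jE_{j,k}=0$. Hence
$$Q_k+\sum_j\mathsf T_jE_{j,k}\in\mathcal K.$$

On polynomials of degree less than $k$, multiplication by $N$ has norm at most $k/\tau$. For $k=k_i\ge\tau$, (14) therefore gives
$$\Big\|\sum_j\mathsf T_jE_{j,k}\Big\|\le C'\sum_{l\ge1}(2eR/\tau)^l\,\|Q_k\|,$$
with $C'$ independent of $\tau$. We choose $\tau$ at the outset so large that the right side is at most $\frac12\|Q_k\|$.

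The unit vectors $Q_{k_i}/\|Q_{k_i}\|$ then lie within distance $\frac12$ of $\mathcal K$. Pass to a weakly convergent subsequence, with limit $\phi$. The orthogonal projections to the finite-dimensional space $\mathcal K$ converge in norm, and they have norm at least $\sqrt3/2$. So $\phi\ne0$.

**Step 4: conclusion.** Weak convergence in $\mathcal H$ implies pointwise convergence. Fix $N$, take the coefficient of $h^{k_i}$ in each relation of (13), and divide by $\|Q_{k_i}\|$. By (14), the terms involving $Q_{k_i-l}$ with $l\ge1$ contribute $O(1/k_i)$ in total. The $b_j$ have no constant term, so in the limit
$$\chi(y)\phi=0,\qquad(y^2-1)^r\phi=0.$$
The first equation makes $\phi$ an exponential polynomial. The second puts its exponents in $\pi i\mathbb Z$. So, as a function of $p=N+m$, it lies in $\mathbb C[p,e^{\pm\pi ip}]$.

Where $\phi(N)\ne0$, (14) gives $|Q_{k_i}(N)|\ge\frac12|\phi(N)|\,k_i!\,s_i^{-k_i}$ for large $i$. Hence $R\le r_B(Z_K)\le r_B(W)\le R$.

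In a vertical strip, an extreme exponential term of $\phi$ dominates as $\operatorname{Im}p\to\pm\infty$. So $\phi$ has finitely many zeros in each such strip. All unitary parameters satisfy $|\operatorname{Re}p|\le1$, which proves the last assertion. ∎

**What remains open.** These results do not determine the exceptional set exactly, and they do not cover every knot with $\Delta_K=1$. They also do not decide Borel summability, which is asked in [FM2].
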